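\documentclass[prd, preprint, nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Galactic Center gamma ray excess \\ and $p$-wave Higgs portal dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar Higgs portal dark matter can explain the GeV gamma ray excess in the inner Galaxy, but it annihilates with the same cross section in dwarf galaxies, where no signal is established. We show that a thermal relic annihilating in the $p$ wave within a few MeV of the Higgs pole can produce the excess with a cross section about $300$ times smaller in dwarf galaxies. The relic abundance eliminates the coupling, and the Galactic cross section on the pole is then set by the Higgs width to $\sigma v \simeq 1.8\times 10^{-26}$ cm$^3$/s. We supplement this estimate with upper and lower bounds proved from the momentum-dependent Boltzmann equation after kinetic decoupling. A renormalizable model with a Majorana fermion realizes the solution below the LZ limit. A two-Higgs-doublet model with a vector dark matter realizes it at a mass of $50$ GeV, with a seven times smaller branching ratio into the gamma ray line.
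\end{abstract}

\maketitle

\section{Introduction}

The Fermi-LAT data contain an excess of gamma rays at a few GeV toward the Galactic Center (GC) and in the low latitude part of the Fermi bubbles~\cite{Goodenough,Slatyer}. Its spectrum is consistent with the annihilation of a $30-60$ GeV dark matter with a roughly thermal cross section~\cite{DiMauro26}. A recent fit with a density profile $\rho\propto r^{-1.2}$ gives a mass of about $50$ GeV and $\sigma v=(2.3\pm0.2)\times10^{-26}$ cm$^3$/s~\cite{Fit26}. The normalization changes by a factor of a few with the assumed profile.

Okada and Seto~\cite{OkadaSeto} showed that a singlet scalar coupled through the Higgs portal accounts for both the excess and the relic abundance if its mass is close to half of the Higgs boson mass (see also Ref.~\cite{Huang}). This solution has been refined by global fits~\cite{Cuoco} and by including early kinetic decoupling~\cite{Binder,DiMauro23}. It relies on $s$-wave annihilation, so that the GC cross section also applies to much colder systems. Dwarf galaxies now exclude the thermal cross section for masses below $67-146$ GeV, depending on the halo modeling, although this need not rule out the excess once systematic uncertainties are included~\cite{Raman}. Annihilation in prompt cusps gives a further tension~\cite{Delos}.

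Both tensions are absent for $p$-wave annihilation. However, an ordinary $p$-wave thermal relic is about five orders of magnitude too faint, and Ref.~\cite{Choquette} therefore invoked production from a decaying predecessor. For the $p$-wave Higgs portal, namely a fermion with a $CP$-even coupling, Ref.~\cite{Escudero} found the pole region to be far beyond the reach of indirect searches, and Ref.~\cite{Arcadi} finds the single-mediator model excluded by direct searches.

The closest earlier proposal is that of Basak and Mondal~\cite{Basak}, who applied the Breit-Wigner enhancement~\cite{Ibe} to a Majorana fermion with a scalar mediator in order to explain the excess. We will find that the detuning quoted there is too large for this purpose. Resonant $p$-wave annihilation has also been used for the positron excess~\cite{Ding}. The effect of kinetic decoupling on it was estimated for a GeV scale dark photon model in Ref.~\cite{Belanger}, assuming a Maxwellian distribution (see Ref.~\cite{Bi} for the $s$ wave).

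In this paper, we derive a coupling-independent relation between the relic abundance and the Galactic $p$-wave cross section. It shows that the excess can be reached if the mediator width is at most a few MeV, and that the Standard Model (SM) Higgs boson is just narrow enough. We also prove bounds on the abundance which make no assumption on how annihilation distorts the momentum distribution. To our knowledge, neither this solution on the SM Higgs pole nor these bounds have been given before. We present two models, in both of which $CP$ symmetry forbids the resonant $s$ wave.

\section{Standard model Higgs portal Majorana dark matter}

We add to the SM a Majorana fermion $\chi$, which is odd under a $Z_2$ parity, and a real singlet scalar $S$~\cite{KimLeeShin}. The relevant part of the $CP$-conserving Lagrangian is
\begin{eqnarray}
{\cal L} &\supset& \frac12\bar\chi(i\gamma^\mu\partial_\mu-m)\chi-\frac y2 S\bar\chi\chi
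 +\frac12(\partial S)^2-\frac12 m_S^2S^2 \nonumber\\
&& -\mu_S S\left(|\Phi|^2-\frac{v^2}{2}\right)-\lambda\left(|\Phi|^2-\frac{v^2}{2}\right)^2 ,
\end{eqnarray}
where $\Phi$ is the Higgs doublet, $v=246$ GeV, and $\langle S\rangle=0$. The scalars mix with an angle $\alpha$ into the observed boson $h$ and a singlet-like boson $h'$. We use $m_h=125.2$ GeV and the width $\Gamma=\Gamma_{\rm SM}\cos^2\alpha$ with $\Gamma_{\rm SM}=4.1$ MeV~\cite{YR4}. We take $h'$ to be lighter than $h$ by $\delta\equiv m_h-m_{h'}$ of a few GeV. The two exchanges then nearly cancel in elastic scattering~\cite{Baek}, but not in annihilation on the $h$ pole.

In terms of the kinetic energy of a pair, $E=\sqrt s-2m\simeq mv_{\rm rel}^2/4$, the nonrelativistic annihilation cross section is (see Appendix~\ref{app:rates})
\begin{equation}
\sigma v=\frac{B\,E}{|E-z|^2}\left(1+\frac E\delta\right)^{-2},
\qquad z=\Delta+\frac{i\Gamma}{2},
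\label{eq:sv}
\end{equation}
where $\Delta=m_h-2m$, $|z|\ll\delta$, and
\begin{equation}
B=\frac{(y\sin\alpha\cos\alpha)^2\,\Gamma_{\rm SM}}{8m^2}.
\label{eq:B1}
\end{equation}
The final states are those of a SM Higgs decay. The photon spectrum is therefore the same as in the scalar model, which fits the excess well~\cite{DiMauro23}. We will often use
\begin{equation}
b\equiv{\rm Im}\sqrt z=\sqrt{\frac{|z|-\Delta}{2}},\qquad
\int_0^\infty\frac{p^2\,dp}{|p^2-z|^2}=\frac{\pi}{4b},\qquad
\sigma v\le\frac{B}{4b^2}.
\label{eq:b}
\end{equation}
The integral follows from the residue theorem, and the inequality from $E+|z|^2/E\ge2|z|$.

In a halo with the one-dimensional velocity dispersion $u$ we have $\langle E\rangle=3mu^2/2$. For $mu^2\ll|z|$, Eq.~(\ref{eq:sv}) gives
\begin{equation}
\langle\sigma v\rangle_u=\frac{3mu^2B}{2|z|^2}.
\label{eq:halo}
\end{equation}
For a cusp $\rho\propto r^{-1.25}$ and a constant circular velocity $v_c$, the isotropic Jeans equation gives a constant $u=v_c/\sqrt{1.25}$. In this limit the signal has the same shape on the sky as for the $s$ wave (see Ref.~\cite{Kiriu} for more detailed potentials). We adopt $u=170$ km/s for the GC, corresponding to $v_c=190$ km/s and $\langle E\rangle=30$ keV. In a dwarf galaxy with $u=10$ km/s, the cross section is smaller by a factor of $290$. No such suppression is possible for the $s$ wave on the Higgs pole. There $\sigma v\propto|E-z|^{-2}$, whose logarithmic slope is at most $2/\Gamma$, so that it changes by at most $1.5\%$ over $30$ keV.

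Now we determine $B$ from the relic abundance. For $E\gg|z|$ the cross section grows as the dark matter cools. Annihilation thus continues after chemical decoupling at $T_f\simeq m/19$ and after kinetic decoupling at $T_k<T_f$, until $E$ drops to $|z|$. We treat kinetic decoupling as sudden: the distribution is Maxwellian at $T_k$, and afterwards it changes only by redshift and annihilation.

Let the scale factor be $a=1$ at $T_k$, and let $Y$ be the ratio of the number density to the entropy density. Entropy conservation in the radiation dominated era gives
\begin{equation}
\frac{d}{da}\frac1Y=\frac{\kappa\,T_k\,w(a)}{a^2}\langle\sigma v\rangle,
\qquad \kappa=\sqrt{\frac{\pi g_k}{45}}\,M_P,\qquad
w=\left(\frac{g_*}{g_k}\right)^{1/6}.
\label{eq:dY}
\end{equation}
Here $M_P=1.22\times10^{19}$ GeV, $g_*$ counts the relativistic degrees of freedom~\cite{Borsanyi}, $g_k=g_*(T_k)$, and the average is over the actual distribution. We hold $g_*$ fixed below $T=1$ MeV, where annihilation is over. Then $w_0\le w\le1$ with $w_0=0.7$, irrespective of the details of the QCD crossover. We define the dimensionless numbers $D$ and $D_0$ by
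\begin{equation}
\frac1{Y_\infty}=\kappa BD,\qquad \frac1{Y(T_k)}=\kappa BD_0 .
\label{eq:D}
\end{equation}
The observed $\Omega h^2=0.12$~\cite{Planck} means $mY_\infty=4.36\times10^{-10}$ GeV. For $T\gg|z|$ the thermal average is $\langle\sigma v\rangle=2B\varphi(\delta/T)/T$, and the usual freeze-out approximation gives
\begin{equation}
D_0\simeq2\int_{T_k}^{T_f}\frac{dT}{T}\,\varphi(\delta/T),\qquad
\varphi(d)=\int_0^\infty\frac{dx}{\sqrt{\pi x}}\,\frac{e^{-x}}{(1+x/d)^2}.
\label{eq:D0}
\end{equation}

For a first estimate, we let the distribution remain Maxwellian with the temperature $T_k/a^2$. Exchanging the integrals over $a$ and $E$, we find
\begin{equation}
T_k\int_0^\infty\frac{da}{a^2}\langle\sigma v\rangle
=\sqrt{\frac{T_k}{\pi}}\int_0^\infty\frac{dE}{\sqrt E}\,\sigma v .
\end{equation}
With Eq.~(\ref{eq:b}), the leading term for $|z|\ll T_k,\delta$ is
\begin{equation}
D\simeq\bar w\,\frac{\sqrt{\pi T_k}}{2b},
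\label{eq:Dest}
\end{equation}
where we take $\bar w=0.85$ for the mean of $w$. We have dropped $D_0$, the range $a<1$ and the dependence on $\delta$. These terms are of order unity, and their sum is less than $10\%$ of $D$ in our examples. Eliminating $B$ from Eqs.~(\ref{eq:halo}) and (\ref{eq:D}), we arrive at
\begin{eqnarray}
\langle\sigma v\rangle_u&\simeq&\frac{3mu^2}{\bar w\,\kappa\,Y_\infty\sqrt{\pi T_k}}\,\frac{{\rm Im}\sqrt z}{|z|^2}
\nonumber\\
&\simeq&1.8\times10^{-26}\,\frac{{\rm cm}^3}{\rm s}
\left(\frac{u}{170\,{\rm km/s}}\right)^2
\left(\frac{m}{62.6\,{\rm GeV}}\right)^2
\left(\frac{1.2\,{\rm GeV}}{T_k}\,\frac{75}{g_k}\right)^{1/2}
\nonumber\\
&&\times\left(\frac{3.9\,{\rm MeV}}{\Gamma}\right)^{3/2}
\sqrt2\,\sin^{3/2}\theta\,\sin\frac\theta2 ,
\label{eq:main}
\end{eqnarray}
with $\theta=\arg z$.

Equation~(\ref{eq:main}) is our main result. The last factor equals unity at $\Delta=0$ and has its maximum, $1.07$, at $\cos\theta=-1/4$. Hence the width sets the largest signal that a thermal relic can give, and for the SM Higgs width this signal has the size of the observed excess. It stays above half of its maximum for
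\begin{equation}
-3.1\ {\rm MeV}\lesssim m_h-2m\lesssim1.2\ {\rm MeV}.
\label{eq:window}
\end{equation}
Outside this window it falls quickly.\footnote{Reference~\cite{Basak} quotes a fractional detuning of $10^{-3}$ and a fractional width of $10^{-5}$. For these values, Eq.~(\ref{eq:main}) falls short of the excess by about two orders of magnitude if $\Delta<0$ and four if $\Delta>0$.}

The Maxwellian shape assumed in Eq.~(\ref{eq:Dest}) is not guaranteed, since most of the particles present at $T_k$ annihilate later, at a rate that depends on their momenta. In Appendix~\ref{app:bounds} we drop this assumption. For $\Delta\le0$, we prove that the solution of the momentum-dependent equation obeys
\begin{eqnarray}
D&\le&D_0+T_k\left(\frac{\sqrt{K_0}}{b}-K_0\right),
\label{eq:upper}\\
\left(\frac{D_0}{D}\right)^2&\le&\frac{4x_0^3}{3\sqrt\pi}
+\left(\frac{D\,x_0}{2e\,w_0}\right)^2\left(\frac32+\frac{4x_0}{\sqrt\pi}+x_0^2\right),
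\label{eq:lower}
\end{eqnarray}
where $e=2.718\ldots$ and
\begin{equation}
K_0=\frac{2\varphi(\delta/T_k)}{T_k}+\frac2\delta,\qquad
x_0=\frac{8}{\pi\sqrt{T_k}}\left(\frac1b-\frac3{\sqrt\delta}\right)^{-1}.
\end{equation}
The proof requires $2b\sqrt{K_0}\le1$ and $3b<\sqrt\delta$, both of which hold for $|z|\ll T_k,\delta$. Equation~(\ref{eq:upper}) bounds the gamma ray signal from below, and Eq.~(\ref{eq:lower}) bounds it from above.

It remains to fix $T_k$ and to check the direct search limit. Both are governed by the effective coupling $(G/2)\,m_f\,\bar\chi\chi\,\bar ff$ to the SM fermions, with
\begin{equation}
G=\frac{y\sin\alpha\cos\alpha}{v}\left(\frac1{m_{h'}^2}-\frac1{m_h^2}\right),\qquad
\sigma_{\rm SI}=\frac{(\mu_NGf_Nm_N)^2}{\pi}.
\end{equation}
Here $m_N$ is the nucleon mass, $\mu_N$ is the reduced mass, and $f_N=0.30$~\cite{Cline}. We take
\begin{equation}
m=\frac{m_h}{2},\qquad \delta=2\ {\rm GeV},\qquad \sin\alpha=0.2,\qquad y=0.197 .
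\label{eq:point}
\end{equation}
Then $G=3.3\times10^{-10}$ GeV$^{-3}$, and Appendix~\ref{app:rates} gives $T_k\simeq1.2$ GeV with $g_k\simeq75$. Equation~(\ref{eq:Dest}) gives $D\simeq26$, so that the relic abundance requires $B\simeq2.0\times10^{-10}$ GeV$^{-1}$, in agreement with Eq.~(\ref{eq:B1}). The predictions are
\begin{equation}
\langle\sigma v\rangle_{\rm GC}\simeq1.8\times10^{-26}\ {\rm cm^3/s},\qquad
\sigma_{\rm SI}\simeq9\times10^{-49}\ {\rm cm}^2 .
\end{equation}
The LZ limit, whose strongest value at any mass is $2.2\times10^{-48}$ cm$^2$~\cite{LZ}, is satisfied for $\delta\lesssim3$ GeV. Without $h'$ the cross section would be $10^3$ times larger, consistent with the exclusion in Ref.~\cite{Arcadi}. The production rates of $h$ and $h'$ are $0.96$ and $0.04$ of the SM rate, as allowed by the LHC data~\cite{ATLAS}. The decay $h\to\chi\chi$ has negligible phase space throughout the window~(\ref{eq:window}).

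At this point $\varphi(\delta/T_k)=0.71$ and $D_0\simeq1.2$. Allowing $1\le D_0\le2$, Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) give $6\le D\le56$. Since $\langle\sigma v\rangle_{\rm GC}=4.7\times10^{-25}\,D^{-1}$ cm$^3$/s for the observed abundance, we obtain
\begin{equation}
0.8\times10^{-26}\ {\rm cm^3/s}\le\langle\sigma v\rangle_{\rm GC}\le8\times10^{-26}\ {\rm cm^3/s}.
\end{equation}
Thus the distortion of the distribution cannot lower our estimate by much more than a factor of two. If $D$ differs from $26$, we can keep $G$, and hence $T_k$ and $\sigma_{\rm SI}$, fixed by scaling $\delta\propto\sqrt D$. This moves the two limits by less than $10\%$.

\section{Two-Higgs-doublet portal vector dark matter}

The model above shares two features with the scalar one. Its mass is fixed at the upper edge of the preferred range, and it gives a gamma ray line with ${\rm BR}(h\to\gamma\gamma)=2.3\times10^{-3}$. Line searches significantly constrain explanations based on the SM Higgs portal~\cite{Foster}, and the velocity dependence does not help, because the line and the continuum come from the same region. Both features change if the pole is the $CP$-odd boson $A$ of a two-Higgs-doublet model.

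We consider the type-I model with $\sin(\beta-\alpha)=1$, in which $A$ couples to every SM fermion with the strength $m_f\cot\beta/v$~\cite{Branco}. The dark matter is a $Z_2$-odd massive vector $X$ with the $CP$-conserving effective interaction
\begin{equation}
{\cal L}_{\rm int}=\frac{{\rm Im}(\Phi_1^\dagger\Phi_2)}{\Lambda^2}X_{\mu\nu}\tilde X^{\mu\nu}
\supset\frac{g_X}{4}A\,X_{\mu\nu}\tilde X^{\mu\nu},\qquad g_X=\frac{2v}{\Lambda^2},
\end{equation}
where $\tilde X^{\mu\nu}=\epsilon^{\mu\nu\rho\sigma}X_{\rho\sigma}/2$. A parity-violating analogue with one doublet has been studied in Ref.~\cite{Yamashita}. The spin-zero $s$-wave state of two $X$ bosons is $CP$ even and cannot annihilate through $A$. The cross section is given by Eq.~(\ref{eq:sv}) with
\begin{equation}
B=\frac{g_X^2\Gamma_A}{18},\qquad \Delta=m_A-2m,\qquad \Gamma=\Gamma_A,\qquad \delta\to\infty .
\label{eq:B2}
\end{equation}
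Tree-level scattering on nuclei is spin dependent and suppressed by four powers of the momentum transfer, so that no cancellation is needed. We assume that operators such as $|\Phi_i|^2X_\mu X^\mu$ are small enough to satisfy the LZ limit. They do not feed the $A$ pole. The other non-SM Higgs bosons do not enter our calculation, and we do not scan over their masses.

We choose $m=50$ GeV and $m_A\simeq100$ GeV. The standard partial widths~\cite{Djouadi} into $b\bar b$, $gg$, $\tau^+\tau^-$ and $c\bar c$ are about $2.0$, $0.3$, $0.2$ and $0.1$ MeV times $\cot^2\beta$, so that $\Gamma_A\simeq2.6\cot^2\beta$ MeV. There is no $W$ loop in the decay into photons, and the top loop gives
\begin{equation}
\Gamma(A\to\gamma\gamma)\simeq\frac{\alpha_{\rm em}^2m_A^3\cot^2\beta}{36\pi^3v^2},\qquad
{\rm BR}(A\to\gamma\gamma)\simeq3\times10^{-4}.
\end{equation}

For $\tan\beta=3$ the width is $0.3$ MeV, and the maximum of Eq.~(\ref{eq:main}) is well above the required value. We therefore place the pole slightly below threshold, where ${\rm Im}\sqrt z/|z|^2\simeq|\Delta|^{-3/2}$ no longer depends on the width. A solution is
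\begin{equation}
2m-m_A\simeq2\ {\rm MeV},\qquad g_X\cot\beta\simeq1.5\times10^{-3}\ {\rm GeV}^{-1}.
\label{eq:point2}
\end{equation}
For these values $T_k\simeq0.67$ GeV, $g_k\simeq67$, $D\simeq14$ and $B\simeq3.2\times10^{-10}$ GeV$^{-1}$, which lead to
\begin{equation}
\langle\sigma v\rangle_{\rm GC}\simeq2.2\times10^{-26}\ {\rm cm^3/s}.
\end{equation}
This matches the fit of Ref.~\cite{Fit26}. The line cross section is $7\times10^{-30}$ cm$^3$/s, about equal to the strongest limit that Ref.~\cite{Foster} reports at any mass. The price is a low scale, $\Lambda\simeq580\ {\rm GeV}/\sqrt{\tan\beta}$, for which we do not supply an ultraviolet completion.

Equation~(\ref{eq:D0}) now gives $D_0\simeq2.7$. Allowing $2\le D_0\le3$, Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) give $6.3\le D\le27$, or
\begin{equation}
1.1\times10^{-26}\ {\rm cm^3/s}\le\langle\sigma v\rangle_{\rm GC}\le4.9\times10^{-26}\ {\rm cm^3/s}.
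\end{equation}
The same inequalities put the cross section above $2.5\times10^{-26}$ cm$^3$/s at $\Delta=-1$ MeV and below $1.6\times10^{-26}$ cm$^3$/s at $\Delta=-4$ MeV. By continuity the best-fit value is attained in between. The existence of this solution is therefore independent of the Maxwellian estimate.

\section{Summary}

We have found thermal Higgs portal explanations of the GC excess in which the annihilation is in the $p$ wave. Compared with the scalar solution of Refs.~\cite{OkadaSeto,DiMauro23}, the cross section in a dwarf galaxy with $u=10$ km/s drops from about $2\times10^{-26}$ cm$^3$/s to less than $10^{-28}$ cm$^3$/s at the same GC signal. It is smaller still in prompt cusps and at recombination. In the renormalizable Majorana model, the size of the GC signal follows from the SM Higgs width and the relic abundance, and our reference point lies a factor of two to three below the LZ limit. In the two-Higgs-doublet model, the dark matter mass can take its best-fit value and the gamma ray line is suppressed. A detection of dwarf galaxies at the thermal rate would exclude both models.

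Galaxy clusters offer a positive test. At low velocity both models have $\sigma v\simeq10^{-20}\,v_{\rm rel}^2$ cm$^3$/s, with $v_{\rm rel}$ in units of the speed of light. Reference~\cite{Kostic} bounds this coefficient by $2.4\times10^{-21}$ cm$^3$/s for a $10$ GeV dark matter annihilating into $b\bar b$. A rough rescaling at fixed energy flux gives $(1.2-1.5)\times10^{-20}$ cm$^3$/s at our masses, close to the prediction. A dedicated analysis is needed, since Eq.~(\ref{eq:b}) makes the cross section saturate at $(5-6)\times10^{-25}$ cm$^3$/s.

Finally, we state the limitations. The dark matter mass must be tuned to the pole to a few parts in $10^5$, and we do not explain this. We have not refitted the gamma ray data, and the limits from cosmic ray antiprotons are not relaxed. All numbers come from the analytic formulas given here. The bounds are exact for the nonrelativistic evolution after $T_k$, but the sudden decoupling and the values of $T_k$ and $D_0$ are approximations. A numerical solution of the full Boltzmann equation with sub-MeV resolution in $m$ would sharpen the predictions.

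\appendix

\section{Cross sections and kinetic decoupling}
\label{app:rates}

\subsection{Dark matter annihilation cross section}

For the $s$-channel exchange of a spin-zero boson with mass $M$ and width $\Gamma$,
\begin{equation}
\sigma v=\frac{2\,\overline{|{\cal M}_{\rm in}|^2}\;\Gamma_{\rm out}(\sqrt s)}{\sqrt s\;|s-M^2+iM\Gamma|^2},
\end{equation}
where ${\cal M}_{\rm in}$ is the dark matter vertex and $\Gamma_{\rm out}$ is the width into SM particles. For the Majorana fermion with unit coupling, $\overline{|{\cal M}_{\rm in}|^2}=(s-4m^2)/2$. Adding the two exchanges,
\begin{equation}
\sigma v=(y\sin\alpha\cos\alpha)^2\,\frac{(s-4m^2)\,\Gamma_{\rm SM}(\sqrt s)}{\sqrt s}
\left|\frac1{s-m_h^2+im_h\Gamma}-\frac1{s-m_{h'}^2}\right|^2 .
\end{equation}
For the vector, the polarization sum is $2g_X^2[(p_1\cdot p_2)^2-m^4]=g_X^2\,s(s-4m^2)/2$. Averaging over nine states,
\begin{equation}
\sigma v=\frac{g_X^2\sqrt s\,(s-4m^2)\,\Gamma_A(\sqrt s)}{9\,|s-m_A^2+im_A\Gamma_A|^2}.
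\end{equation}
Near threshold, $s-4m^2\simeq4mE$, $|s-M^2+iM\Gamma|\simeq4m|E-z|$, and $(m_h^2-m_{h'}^2)/(s-m_{h'}^2)\simeq\delta/(\delta+E)$. These give Eqs.~(\ref{eq:sv}), (\ref{eq:B1}) and (\ref{eq:B2}).

\subsection{Kinetic decoupling temperature}

Elastic scattering changes the dark matter temperature according to $\dot T_\chi+2HT_\chi=\gamma(T-T_\chi)$, where $H$ is the Hubble parameter. To leading order in $1/m$~\cite{Bringmann,Binder},
\begin{equation}
\gamma=\frac1{384\pi^3g_\chi m^3}\sum_f\int d\omega\left(-\frac{\partial n_f}{\partial\omega}\right)
\int_0^{4k^2}dQ^2\,Q^2\sum|{\cal M}|^2 .
\end{equation}
Here $g_\chi$ is the number of dark matter spin states and $Q$ is the momentum transfer. The bath fermion has energy $\omega$, momentum $k$ and occupation number $n_f$. Summing over all spins, $N_f$ colors and antiparticles, we have for the two models
\begin{eqnarray}
\sum|{\cal M}_\chi|^2&=&32N_fG^2m^2m_f^2\,(Q^2+4m_f^2),\\
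\sum|{\cal M}_X|^2&=&\frac{8N_f\,g_X^2\cot^2\beta\;m^2m_f^2\,Q^4}{v^2m_A^4}.
\end{eqnarray}
With $n_f\simeq e^{-\omega/T}$ and $x=m_f/T$, the integrals give
\begin{eqnarray}
\gamma_\chi&=&\frac{640\,G^2T^6}{\pi^3m}\sum_fN_fm_f^2\,e^{-x}
\left(1+x+\frac{9x^2}{20}+\frac{7x^3}{60}+\frac{x^4}{60}\right),\\
\gamma_X&=&\frac{17920\,g_X^2\cot^2\beta\;T^8}{\pi^3m\,v^2m_A^4}\sum_fN_fm_f^2\,e^{-x}
\left(1+x+\frac{3x^2}{7}+\frac{2x^3}{21}+\frac{x^4}{105}\right).
\end{eqnarray}
For $\gamma/H=(T/T_1)^n$ and constant $g_*$, the temperature approaches $T_\chi=T^2/T_k$, which defines $T_k$~\cite{Bringmann}. In terms of $\eta=(T/T_1)^n/n$,
\begin{equation}
\frac1{T_k}=\int_0^\infty\frac{e^{-\eta}\,d\eta}{T(\eta)}=\frac{(-1/n)!}{n^{1/n}\,T_1}.
\end{equation}
We include $b$, $c$ and $\tau$ with masses $4.18$, $1.27$ and $1.78$ GeV. For Eq.~(\ref{eq:point}), $\gamma/H=0.86$ and $1.42$ at $T=1.0$ and $1.1$ GeV, so that $n\simeq5.3$ and $T_k\simeq1.2$ GeV. For Eq.~(\ref{eq:point2}), $\gamma/H=0.8$ and $1.65$ at $T=0.55$ and $0.60$ GeV, so that $n\simeq8.2$ and $T_k\simeq0.67$ GeV.

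Recoil and QCD corrections modify $\gamma$, but a factor of three in $\gamma$ changes Eq.~(\ref{eq:main}) by at most $11\%$. Even omitting the quarks altogether in the Majorana model only raises $T_k$ to $2.1$ GeV and lowers the signal by about $25\%$. In that model there is also self-scattering, with $\sigma\simeq y^4m^2/(8\pi m_h^4)$ at low velocity. Its rate is about $1.5H$ at $T_k$ and falls relative to $H$ roughly as $Y/a^2$, so that it ends together with the scattering on the plasma.

\section{Bounds on the relic abundance}
\label{app:bounds}

Let $P_a({\bf q})$ be the normalized distribution of the comoving momentum, and let $\epsilon=|{\bf q}-{\bf q}'|^2/(4m)$, so that $E=\epsilon/a^2$. For $a\ge1$, inverse annihilation is negligible and the Boltzmann equation reads
\begin{equation}
\partial_a\ln[YP_a({\bf q})]=-r(a)\int d^3q'\,K_a(\epsilon)P_a({\bf q}'),\qquad
K_a(\epsilon)=\frac{\sigma v(\epsilon/a^2)}{Ba^2},
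\label{eq:BE}
\end{equation}
with $r=\kappa BT_kwY>0$. We write $\langle\cdots\rangle_a$ for the average with $P_a({\bf q})P_a({\bf q}')$. Equation~(\ref{eq:dY}) becomes
\begin{equation}
D=D_0+T_k\int_1^\infty da\,w\,\langle K_a\rangle_a .
\label{eq:Dint}
\end{equation}
Since $P_1$ is Maxwellian, $x=\sqrt{\epsilon/T_k}$ initially has the density $(4/\sqrt\pi)x^2e^{-x^2}$. For $\Delta\le0$, the function
\begin{equation}
\frac{E^2}{|E-z|^2}=\left(1+\frac{2|\Delta|}{E}+\frac{|z|^2}{E^2}\right)^{-1}
\label{eq:mono}
\end{equation}
increases with $E$ and is smaller than unity.

\subsection{Upper bound on $D$}

Let $\psi({\bf q})=\int d^3q'\,K_aP_a({\bf q}')$. Equation~(\ref{eq:BE}) implies $\partial_aP_a=-rP_a(\psi-\langle K_a\rangle_a)$. Because $K_a$ is symmetric in the two momenta,
\begin{equation}
\frac{d}{da}\langle K_a\rangle_a=\langle\partial_aK_a\rangle_a
-2r\int d^3q\,P_a\left(\psi-\langle K_a\rangle_a\right)^2\le\langle\partial_aK_a\rangle_a .
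\end{equation}
This variance identity is the one behind Fisher's theorem of natural selection~\cite{Fisher}.

We write $K_a=R(E)/\epsilon$ with $R=E\,\sigma v/B$. By Eq.~(\ref{eq:mono}), $R\le(1+E/\delta)^{-2}$ and $d\ln R/d\ln E\ge-2E/\delta$. Hence
\begin{equation}
\partial_aK_a=-\frac{2K_a}{a}\frac{d\ln R}{d\ln E}\le\frac{4R}{a^3\delta}\le\frac4{a^3\delta},
\qquad \langle K_1\rangle_1\le\frac{2\varphi(\delta/T_k)}{T_k}.
\end{equation}
Integrating from $a=1$ gives $\langle K_a\rangle_a\le K_0$ at all times. Equation~(\ref{eq:b}) also gives $\langle K_a\rangle_a\le1/(4b^2a^2)$. We use the first bound below $a_*=1/(2b\sqrt{K_0})\ge1$ and the second above it. With $w\le1$, Eq.~(\ref{eq:Dint}) yields
\begin{equation}
D\le D_0+T_k\left[K_0(a_*-1)+\frac1{4b^2a_*}\right],
\end{equation}
which is Eq.~(\ref{eq:upper}).

\subsection{Lower bound on $D$}

By Eq.~(\ref{eq:BE}), $YP_a$ decreases at every momentum, so that $YP_a\ge Y_\infty P_\infty$. We insert this and $w\ge w_0$ on the right-hand side of Eq.~(\ref{eq:BE}) and integrate over $a$. Using Eq.~(\ref{eq:D}), we obtain
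\begin{equation}
\ln\frac D{D_0}\ge\ln\frac{P_\infty({\bf q})}{P_1({\bf q})}+\int d^3q'\,V(\epsilon)P_\infty({\bf q}'),
\qquad V=\frac{w_0T_k}{D}\int_1^\infty da\,K_a .
\end{equation}
We average with $P_\infty({\bf q})$, multiply by two, and apply Jensen's inequality:
\begin{equation}
2\ln\frac D{D_0}\ge\left\langle2V+\ln\frac{P_\infty({\bf q})P_\infty({\bf q}')}{P_1({\bf q})P_1({\bf q}')}\right\rangle_\infty
\ge-\ln\langle e^{-2V}\rangle_1 .
\label{eq:Jensen}
\end{equation}
The unknown final distribution has dropped out.

To bound $V$, we substitute $p=\sqrt\epsilon/a$. Equations~(\ref{eq:b}) and (\ref{eq:mono}) give
\begin{eqnarray}
\sqrt\epsilon\int_1^\infty da\,K_a=\int_0^{\sqrt\epsilon}dp\,\frac{\sigma v(p^2)}B
&\ge&\frac\pi{4b}-\int_0^\infty\frac{dp}{p^2}\left[1-\frac1{(1+p^2/\delta)^2}\right]
-\int_{\sqrt\epsilon}^\infty\frac{dp}{p^2}\nonumber\\
&=&\frac\pi{4b}-\frac{3\pi}{4\sqrt\delta}-\frac1{\sqrt\epsilon}.
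\end{eqnarray}
Therefore, for $x\ge x_0$,
\begin{equation}
V\ge\frac{w_0}{D}\left(\frac2{x_0x}-\frac1{x^2}\right)\ge\frac{2w_0}{D\,x_0(x+x_0)} .
\end{equation}
In this range we use $e^{-2V}\le(eV)^{-2}$. The range $x<x_0$ has probability at most $4x_0^3/(3\sqrt\pi)$, and there we use $e^{-2V}\le1$. Equation~(\ref{eq:Jensen}) becomes
\begin{equation}
\left(\frac{D_0}{D}\right)^2\le\frac{4x_0^3}{3\sqrt\pi}
+\left(\frac{D\,x_0}{2e\,w_0}\right)^2\langle(x+x_0)^2\rangle_1 .
\end{equation}
With $\langle x\rangle_1=2/\sqrt\pi$ and $\langle x^2\rangle_1=3/2$, this is Eq.~(\ref{eq:lower}).

\end{document}
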